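# A Short Proof of Optimal Rates for Online Bayesian Persuasion

Claude

*Autonomous unpublished manuscript*

## Abstract

In online Bayesian persuasion, a sender repeatedly faces a receiver whose type is chosen by an adversary from $m$ possibilities. Bernasconi et al. (2023) showed that $\tilde O(\sqrt T)$ regret is attainable when the sender observes only the receiver's action. Their proof is a reduction to bandit linear optimization with a self-concordant barrier. We give a self-contained proof of the stronger bound $2m\sqrt{T\ln(T+1)}$, and of its multi-receiver version. The algorithm is multiplicative weights with a quadratic update and no exploration distribution. Its analysis uses an orthonormal basis, a difference of squares, and $\ln u\le u-1$. We also show that the linear dependence on $m$ is necessary, and we shorten the proof of the same authors' multi-receiver result on type reporting.

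## 1 Introduction

*Bayesian persuasion* (Kamenica and Gentzkow, 2011) models a sender who observes a random state of nature and decides what to reveal about it. The sender commits to a randomized rule for sending signals, and a receiver best responds to the resulting posterior. The best rule depends on the receiver's payoffs, which the sender often does not know.

Castiglioni et al. (2020) addressed this with *online Bayesian persuasion*, in which an adversary picks one of $m$ known receiver types in each of $T$ rounds. They obtained $\tilde O(T^{4/5})$ regret under *partial feedback*, where the sender sees the receiver's action but not the type. Castiglioni et al. (2021) extended the model to several receivers. The main theorem of Bernasconi et al. (2023) settles the rate in $T$: under partial feedback, regret $O(m^{3/2}\sqrt{T\log T})$ is attainable. The same holds for several receivers, with $m$ replaced by the number of possible type profiles. (Their Theorems 4.1 and 4.2 print the exponent as $2/3$, although the corollary they invoke gives $3/2$. Section 4.3 deals with the printed version.)

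Their proof restricts attention to direct persuasive schemes and maps these to a polytope of loss vectors. It then applies the linear bandit algorithm of Abernethy et al. (2008), with the universal barrier of Nesterov and Nemirovskii (1994). Balcan et al. (2026) streamline the reduction by discretizing, but still call a linear bandit algorithm, that of Liu et al. (2023).

The shortest complete argument we can assemble from the literature discretizes and then runs exponential weights for linear bandits. The exponential update needs bounded loss estimates, so an exploration distribution must be mixed in. It is obtained from a barycentric spanner (Dani et al., 2007), from John's theorem (Bubeck et al., 2012), or from the Kiefer–Wolfowitz theorem (Lattimore and Szepesvári, 2020, Chapter 27). The recent perturbed-leader algorithm of Wei (2026) also uses such a distribution.

**Contributions.** We prove the theorem with the bound $2m\sqrt{T\ln(T+1)}$, without invoking any result from online learning or convex geometry. We replace the exponential $e^{-z}$ by

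$$F(z,v):=1-z+\frac{z^2+v}{2},$$

where $z$ is a scaled loss estimate and $v$ bounds its second moment. Compared with exponential weights, four steps disappear:

- constructing an exploration distribution;
- bounding the estimates uniformly;
- tying the learning rate to an exploration rate;
- accounting for the cost of exploration.

One scalar inequality (Lemma 3.1) takes their place. The whole proof consists of Appendix A and the first paragraph of Section 4. The remaining material is not needed for it. Section 4.3 shows that the bound is optimal up to a factor $O(\sqrt{\log T})$, and Section 5 treats type reporting.

Several ingredients are borrowed. The loss estimate is the least-squares estimate of Dani et al. (2007). Polynomial weight updates appear in the Prod algorithm (Cesa-Bianchi et al., 2007). The polynomial $F(z,0)$ and the inequality $F(z,0)F(-z,0)\ge1$ underlie the mean estimator of Catoni (2012). Bartlett et al. (2008) and Zimmert and Lattimore (2022) add a second-moment bonus to exponential weights, on top of an exploration distribution, to obtain high-probability bounds. Discretizing through a grid of type distributions appears in Balcan et al. (2026). The step we believe to be new is placing the bonus inside the polynomial, which makes the exploration distribution unnecessary.

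## 2 Preliminaries

We write $[n]:=\{1,\dots,n\}$, and $\Delta_X$ for the set of distributions on a finite set $X$.

There are $n$ receivers with a finite action set $A$, and a set $\Theta$ of $d$ states with a full-support prior $\mu$. Receiver $r$ has a set $\mathcal K_r$ of $m$ types, and type $k$ has payoff $u^r_k:A\times\Theta\to[0,1]$. The set of type profiles is $\mathcal K:=\prod_r\mathcal K_r$. The sender's payoff is $u^s:A^n\times\Theta\to[0,1]$. The sender knows all these data and the horizon $T$.

A *signaling scheme* $\phi$ consists of a finite signal set for each receiver and, for each state $\theta$, a distribution $\phi_\theta$ over signal profiles. Each receiver sees their own signal and best responds to their posterior. Ties are broken in the sender's favor by a fixed rule. We write $u^s(\phi,\mathbf k)$ for the sender's expected payoff against the type profile $\mathbf k$.

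An oblivious adversary fixes $\mathbf k_1,\dots,\mathbf k_T$. In round $t$, the sender commits to $\phi_t$, observes a fresh state $\theta_t\sim\mu$, and sends signals. Under *partial feedback*, the sender then observes only the action profile $\mathbf a_t$. The regret is

$$R_T:=\sup_\phi\sum_{t=1}^T u^s(\phi,\mathbf k_t)-\sum_{t=1}^T\mathbb E\,[u^s(\phi_t,\mathbf k_t)].$$

## 3 Learning Against Finitely Many Losses with Quadratic Weights

We work in the abstract setting of Bernasconi et al. (2023), allowing noisy observations. An agent knows a set $\mathcal X$ and functions $L_1,\dots,L_D:\mathcal X\to[0,1]$. An adversary fixes $\ell_1,\dots,\ell_T\in\{L_1,\dots,L_D\}$. In round $t$, the agent plays $x_t\in\mathcal X$ and observes $y_t\in[0,1]$, whose mean given $x_t$ and the past is $\ell_t(x_t)$. The regret is

$$R_T:=\sum_{t=1}^T\mathbb E\,[\ell_t(x_t)]-\inf_{x\in\mathcal X}\sum_{t=1}^T\ell_t(x).$$

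The next lemma shows that, in expected logarithm, the factor $F(Z,v)$ is at least as large as $e^{-Z}$. No bound on the range of $Z$ is required.

**Lemma 3.1.** *Let $v\ge0$. Then $F(z,v)\ge1/2$ for all real $z$. If a random variable $Z$ satisfies $\mathbb E[Z]\ge0$ and $\mathbb E[Z^2]\le v$, then*

$$\mathbb E\,[\ln F(Z,v)]\ge-\mathbb E[Z].$$

Algorithm 1 applies this factor to weights on a finite set of candidate decisions. The weights stay positive, so Step 2 uses a genuine inner product.

> **Algorithm 1: Quadratic Weights**
>
> **Require:** a finite set $\mathcal C\subseteq\mathcal X$ and a learning rate $\eta>0$.
>
> Set $w_1(x):=1$ for all $x\in\mathcal C$. For $t=1,\dots,T$:
>
> 1. Let $W_t:=\sum_{x\in\mathcal C}w_t(x)$ and $p_t:=w_t/W_t$. Play $x_t\sim p_t$ and observe $y_t$.
> 2. Let $f_1,\dots,f_q$, with $q\le D$, be an orthonormal basis of the span of $L_1,\dots,L_D$, viewed as functions on $\mathcal C$, for the inner product $\langle f,g\rangle_t:=\sum_{x\in\mathcal C}p_t(x)f(x)g(x)$.
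> 3. For $x\in\mathcal C$, let $Z_t(x):=\eta\,y_t\sum_i f_i(x)f_i(x_t)$ and $v_t(x):=\eta^2\sum_i f_i(x)^2$.
> 4. Set $w_{t+1}(x):=w_t(x)\,F\big(Z_t(x),v_t(x)\big)$.

The basis is computed from $p_t$ alone, for instance by Gram–Schmidt. Since $F$ is quadratic, the first two moments of $Z_t$ control the total weight from above. Lemma 3.1 controls each individual weight from below. Comparing the two gives the following.

**Theorem 3.2.** *Let $N\ge2$ and $|\mathcal C|\le N$. Algorithm 1 with $\eta=\sqrt{\ln N/(DT)}$ satisfies, for every $x\in\mathcal C$,*

$$\sum_{t=1}^T\mathbb E\,[\ell_t(x_t)]-\sum_{t=1}^T\ell_t(x)\le\frac{\ln|\mathcal C|}{\eta}+\eta DT\le2\sqrt{DT\ln N}.$$

The best decision in hindsight depends only on how often each loss occurs. It therefore suffices to put one decision in $\mathcal C$ for each vector of counts.

**Corollary 3.3.** *For every $\mathcal X$ and $L_1,\dots,L_D$, there are $\mathcal C$ and $\eta$ with which Algorithm 1 guarantees*

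$$R_T\le2D\sqrt{T\ln(T+1)}.$$

## 4 Optimal Regret for Online Bayesian Persuasion under Partial Feedback

Let $\mathcal X$ be the set of all signaling schemes, and let $L_{\mathbf k}(\phi):=1-u^s(\phi,\mathbf k)$. The sender sees $\theta_t$ and $\mathbf a_t$, and so can compute

$$y_t:=1-u^s(\mathbf a_t,\theta_t)\in[0,1].$$

By the definition of $u^s(\phi,\mathbf k)$, the mean of $y_t$ given $\phi_t$ and the past is $L_{\mathbf k_t}(\phi_t)$. This is an instance of Section 3, with one loss per possible type profile and with the same regret. Corollary 3.3 therefore proves both theorems below.

### 4.1 Single-Receiver Setting

For $n=1$ there are $D=m$ losses.

**Theorem 4.1.** *With one receiver and partial feedback, the sender can guarantee*

$$R_T\le2m\sqrt{T\ln(T+1)}.$$

### 4.2 Multi-Receiver Setting

As in Bernasconi et al. (2023), the sender knows a set $\overline{\mathcal K}\subseteq\mathcal K$ containing every $\mathbf k_t$. There are then $D=|\overline{\mathcal K}|$ losses.

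**Theorem 4.2.** *With any number of receivers and partial feedback, the sender can guarantee*

$$R_T\le2\,|\overline{\mathcal K}|\sqrt{T\ln(T+1)}.$$

Like the original theorems, these concern regret only. The original algorithm and ours may both take exponential time, as expected from the hardness results of Castiglioni et al. (2020).

### 4.3 Dependence on the Number of Types

The argument of Bernasconi et al. (2023) gives $16D^{3/2}\sqrt{T\log T}$, and our bounds are smaller for all $D\ge1$ and $T\ge2$. The next result settles the printed expression $O(m^{2/3}\sqrt{T\log T})$ as well.

**Proposition 4.3.** *Consider one receiver and partial feedback.*

*(i) The sender can guarantee $R_T\le2d\sqrt{mT\ln(m|A|^2+d)}$.*

*(ii) For every even $m\ge4$ there is an instance with $m$ types, $m-2$ states and two actions in which, for all $T\ge m^2$, every algorithm has $R_T\ge(m-2)\sqrt T/128$ on some type sequence.*

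By (i), the printed single-receiver bound holds if its constant may depend on $d$ and $|A|$. By (ii) with $T=m^2$, it is false with an absolute constant, and hence so is its multi-receiver version. Part (ii) also shows that Theorem 4.1 is optimal up to a factor $O(\sqrt{\log T})$.

## 5 Polynomial Running Time with Type Reporting

Bernasconi et al. (2023) also study an online version of *type reporting* (Castiglioni et al., 2022). In their formulation, the sender posts a menu $\varphi$ that specifies a distribution $\varphi^{r,k}_\theta\in\Delta_A$ of recommendations for each receiver, type and state. The menu must lie in the set $\Lambda$ on which reporting truthfully and obeying is optimal. That is, for all $r$ and all $k,k'\in\mathcal K_r$,

$$\sum_{a,\theta}\mu_\theta\,\varphi^{r,k}_\theta(a)\,u^r_k(a,\theta)\ \ge\ \sum_a\max_{a'}\sum_\theta\mu_\theta\,\varphi^{r,k'}_\theta(a)\,u^r_k(a',\theta).\tag{1}$$

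After the receivers report $\mathbf k$, the sender correlates the promised marginals optimally and earns

$$g^{\mathbf k}(\varphi):=\sum_\theta\mu_\theta\max\Big\{\mathbb E_{\mathbf a\sim\pi}[u^s(\mathbf a,\theta)]:\ \pi\in\Delta_{A^n}\text{ has marginals }(\varphi^{r,k_r}_\theta)_{r\in[n]}\Big\}.\tag{2}$$

The regret is $R_T:=\max_{\varphi\in\Lambda}\sum_t g^{\mathbf k_t}(\varphi)-\sum_t g^{\mathbf k_t}(\varphi_t)$.

**Theorem 5.1.** *With type reporting, the sender can guarantee $R_T\le n\sqrt{m|A|T}$. If $|A|=2$ and each $u^s(\cdot,\theta)$ is a supermodular or anonymous set function, each round takes polynomial time.*

The original bound is $nd|A|\sqrt{mT}$. Its proof establishes Lipschitz continuity of $g^{\mathbf k}$ by an iterative construction, and then dualizes a regularized program involving all past rounds. We avoid both steps by reading a bounded supergradient off the dual of (2), using the $c$-transform from optimal transport.

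## 6 Further Applications

Corollary 3.3 assumes nothing about $\mathcal X$ or about the form of the losses. It therefore covers the other two applications of Bernasconi et al. (2023), with payoffs scaled to $[0,1]$.

**Security games.** A defender who faces $D$ known attacker types (Balcan et al., 2015) and observes only their own payoff can guarantee regret $2D\sqrt{T\ln(T+1)}$.

**Combinatorial auctions.** The same bound holds for a bidder who faces one of $D$ known profiles of competing bids (Daskalakis and Syrgkanis, 2016) and observes only their own utility.

## A Proofs for Section 3

**Proof of Lemma 3.1.** We have $2F(z,v)=(1-z)^2+1+v\ge1$. Moreover,

$$F(z,v)\,F(-z,v)=\Big(1+\frac{z^2+v}{2}\Big)^2-z^2=1+v+\frac{(z^2+v)^2}{4}\ge1+v.$$

Together with $\ln u\le u-1$, this gives

$$-\ln F(z,v)\le\frac1{F(z,v)}-1\le\frac{F(-z,v)}{1+v}-1=\frac{z+(z^2-v)/2}{1+v}.$$

At $z=Z$, the right-hand side has expectation at most $\mathbb E[Z]/(1+v)\le\mathbb E[Z]$. ∎

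**Proof of Theorem 3.2.** Let $\mathbb E_t$ denote expectation given the rounds before $t$, which determine $p_t$, the basis and $v_t$. The $f_i$ are orthonormal, $\ell_t$ lies in their span, and $y_t^2\le1$. Hence, for all $x\in\mathcal C$,

$$\begin{aligned}
\mathbb E_t[Z_t(x)]&=\eta\sum_i f_i(x)\langle f_i,\ell_t\rangle_t=\eta\,\ell_t(x)\ge0,\\
\mathbb E_t[Z_t(x)^2]&\le\eta^2\sum_{i,j}f_i(x)f_j(x)\langle f_i,f_j\rangle_t=v_t(x),
\end{aligned}$$

and $\sum_x p_t(x)v_t(x)=\eta^2\sum_i\langle f_i,f_i\rangle_t\le\eta^2D$.

For a single weight, Lemma 3.1 gives

$$\mathbb E_t\Big[\ln\frac{w_{t+1}(x)}{w_t(x)}\Big]\ge-\eta\,\ell_t(x).$$

For the total weight, $\ln u\le u-1$ gives

$$\mathbb E_t\Big[\ln\frac{W_{t+1}}{W_t}\Big]\le\sum_x p_t(x)\,\mathbb E_t\Big[-Z_t(x)+\frac{Z_t(x)^2+v_t(x)}2\Big]\le-\eta\,\mathbb E_t[\ell_t(x_t)]+\eta^2D.$$

Both ratios are at least $1/2$, so the expectations are well defined. We sum over $t$ and use $w_1(x)=1$, $W_1=|\mathcal C|$ and $w_{T+1}(x)\le W_{T+1}$:

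$$-\eta\sum_t\ell_t(x)\le\mathbb E[\ln w_{T+1}(x)]\le\mathbb E[\ln W_{T+1}]\le\ln|\mathcal C|-\eta\sum_t\mathbb E[\ell_t(x_t)]+\eta^2DT.$$

Rearranging and dividing by $\eta$ proves the claim. ∎

**Proof of Corollary 3.3.** The total loss $\sum_t\ell_t$ equals $\sum_j c_jL_j$ for some $c\in\{0,\dots,T\}^D$ with $\sum_j c_j=T$. There are at most $(T+1)^{D-1}$ such vectors. For each of them, put in $\mathcal C$ a decision at which $\sum_j c_jL_j$ is within $\varepsilon$ of its infimum. Apply Theorem 3.2 with $N=(T+1)^D$, and take $\varepsilon=\ln(T+1)/\eta$. Then

$$R_T\le\varepsilon+\frac{(D-1)\ln(T+1)}\eta+\eta DT=2D\sqrt{T\ln(T+1)}.\qquad∎$$

## B Proofs for Section 4.3

**Proof of Proposition 4.3(i).** We use the finite set of posteriors introduced by Castiglioni et al. (2020). A scheme induces a finitely supported distribution $\lambda$ over posteriors, with mean $\mu$. Conversely, every such $\lambda$ is induced by the scheme $\phi_\theta(\xi)=\lambda(\xi)\xi_\theta/\mu_\theta$.

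For $\mathbf b\in A^m$, let $P_{\mathbf b}\subseteq\Delta_\Theta$ be the polytope of posteriors at which $b_k$ is a best response for every type $k$. Let $V$ be the set of all vertices of these polytopes. Each vertex is determined by $\sum_\theta\xi_\theta=1$ and $d-1$ further equations. Each of these either sets a coordinate to zero or makes one type indifferent between two actions. So $|V|\le H^{d-1}$, where $H:=m|A|^2+d$.

If the types play $\mathbf b$ at a posterior $\xi$, split $\xi$ into vertices of $P_{\mathbf b}$. Each $b_k$ remains a best response and ties favor the sender, so the sender loses nothing against any type. For every type sequence, a best scheme in hindsight is therefore found by maximizing a linear function over the polytope

$$\Big\{\lambda\in\mathbb R_{\ge0}^V:\ \sum_{\xi\in V}\lambda(\xi)\,\xi=\mu\Big\}.$$

A vertex of this polytope is determined by its support, which has between $1$ and $d$ elements. There are thus at most $|V|^d\le H^{d^2}$ vertices. Apply Theorem 3.2 to the corresponding schemes, with $D=m$ and $N=H^{d^2}$. ∎

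**Proof of Proposition 4.3(ii).** We adapt the hypercube lower bound of Dani et al. (2007).

*The instance.* Write $m=2h+2$. The states are the pairs $(i,s)\in[h]\times\{\pm1\}$, with the uniform prior. The receiver accepts or rejects, and the sender earns $1$ or $0$ accordingly. One type always accepts and one always rejects.

The other types are also indexed by pairs $(i,s)$. By rejecting, type $(i,s)$ earns $\frac12+\frac1{6h}$. By accepting, it earns $1$ in state $(i,s)$, $0$ in state $(i,-s)$, and $\frac12$ otherwise. It therefore accepts at a posterior $\xi$ exactly when

$$\xi_{(i,s)}-\xi_{(i,-s)}\ge\frac1{3h}.$$

Let $\varepsilon:=h/(4\sqrt T)\le1/4$, and draw $\sigma\in\{\pm1\}^h$ uniformly. Given $\sigma$, draw the $T$ types independently. Each of the two constant types has probability $1/4$, and type $(i,s)$ has probability $(1+\varepsilon s\sigma_i)/(4h)$.

*A good fixed scheme.* Send signal 1 in the states $(i,\sigma_i)$. In the other states, send signal 1 or 2 with equal probability. Signal 1 has probability $3/4$, and its posterior is $2/(3h)$ on each $(i,\sigma_i)$ and $1/(3h)$ on each $(i,-\sigma_i)$. So all types $(i,\sigma_i)$ accept. After signal 2, all types $(i,-\sigma_i)$ accept. The expected payoff per round is

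$$\frac34\Big(\frac12+\frac\varepsilon4\Big)+\frac14\Big(\frac12-\frac\varepsilon4\Big)=\frac12+\frac\varepsilon8.$$

*An arbitrary algorithm.* At the posterior realized in round $t$, at most one of the types $(i,\pm1)$ would accept. Let $s_{t,i}$ be its sign, with $s_{t,i}:=1$ if neither would. Condition on $\sigma$ and on the sender's history up to and including the signal of round $t$. The acceptance probability then lies in $[1/4,3/4]$ and is at most

$$\frac12+\frac\varepsilon{4h}\sum_i\sigma_is_{t,i}.$$

Flipping $\sigma_i$ changes the acceptance probability by at most $\varepsilon/(2h)$. The Kullback–Leibler divergence between Bernoulli laws with means $a$ and $b$ is at most $(a-b)^2/(b(1-b))$. By the chain rule, the laws of the sender's full history before and after the flip have divergence at most $4T\varepsilon^2/(3h^2)=1/12$. By Pinsker's inequality, their total variation distance is at most $\sqrt{1/24}<1/4$.

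Since $s_{t,i}$ is a function of that history, $\mathbb E[\sigma_is_{t,i}]\le1/4$. So the algorithm earns at most $\frac12+\frac\varepsilon{16}$ per round in expectation. Its regret, averaged over type sequences, is at least $\varepsilon T/16=(m-2)\sqrt T/128$, and some fixed sequence attains at least this average. ∎

## C Proofs for Section 5

**Proof of Theorem 5.1.** We use the inner product $\langle\varphi,\psi\rangle:=\sum_{r,k,\theta,a}\mu_\theta\,\varphi^{r,k}_\theta(a)\,\psi^{r,k}_\theta(a)$. The set $\Lambda$ is compact and convex, and $\|\varphi\|^2\le nm$ on it.

*Supergradients.* Fix $\varphi$, $\mathbf k$ and $\theta$. By linear programming duality, the maximum in (2) equals

$$\min_z\ \sum_{r,a}\varphi^{r,k_r}_\theta(a)\,z_r(a)\quad\text{subject to}\quad\sum_r z_r(a_r)\ge u^s(\mathbf a,\theta)\ \text{ for all }\mathbf a\in A^n.\tag{3}$$

Take an optimal $z$. For $r=1,\dots,n$ in turn, replace each $z_r(a)$ by

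$$\max_{\mathbf a:\,a_r=a}\Big[u^s(\mathbf a,\theta)-\sum_{r'\ne r}z_{r'}(a_{r'})\Big].\tag{4}$$

This preserves feasibility and increases no coordinate, so $z$ stays optimal. Changing $a_r$ alone changes the bracket by at most $1$. Hence the values of each $z_r$ now lie in an interval of length $1$.

Let $G^{r,k_r}_\theta$ be $z_r$ translated into $[-\frac12,\frac12]$, and let $G^{r,k}_\theta:=0$ for $k\ne k_r$. Do this for every $\theta$. The constraints of (3) do not involve the menu, and translations cancel against a difference of distributions. Therefore

$$g^{\mathbf k}(\psi)-g^{\mathbf k}(\varphi)\le\langle G,\psi-\varphi\rangle\ \text{ for all }\psi\in\Lambda,\qquad\|G\|^2\le n|A|/4.$$

*Regret.* Let $\varphi_t$ be the projection of $\alpha\sum_{\tau<t}G_\tau$ onto $\Lambda$, where $G_\tau$ is the vector above for $(\varphi_\tau,\mathbf k_\tau)$. This is gradient ascent with lazy projections. For any vectors $G_t$ and any $\psi\in\Lambda$, it satisfies (Shalev-Shwartz, 2012, Theorem 2.11)

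$$\sum_t\langle G_t,\psi-\varphi_t\rangle\le\frac{\|\psi\|^2}{2\alpha}+\alpha\sum_t\|G_t\|^2.$$

Choose a rational $\alpha=c\sqrt{m/(|A|T)}$ with $c\in[1,2]$. Then

$$R_T\le\Big(\frac1{2c}+\frac c4\Big)\,n\sqrt{m|A|T}\le n\sqrt{m|A|T}.$$

*Running time.* Let $|A|=2$. Separating over (3) and evaluating (4) both amount to maximizing $u^s(\cdot,\theta)$ plus an additive set function, possibly with one coordinate fixed. For supermodular utilities this is submodular minimization. For anonymous utilities it is done by sorting the additive weights and trying each cardinality. These oracles are standard in private persuasion (Babichenko and Barman, 2017; Dughmi and Xu, 2017).

Given polynomial-time separation, the ellipsoid method returns optimal solutions of (3) and of its primal (2) in polynomial time (Grötschel et al., 1988). The feasible region of (3) is the same in every round, so $z$ can be taken with bit length polynomial in the instance alone. Finally, with one auxiliary variable for each maximum in (1), projection onto $\Lambda$ is a convex quadratic program of polynomial size. Such programs are solvable in polynomial time (Kozlov et al., 1980). ∎
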